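\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}{\noindent{\bf Proof.} }{\hfill$\blacksquare$\medskip}
\newcommand{\proofend}{\hfill$\blacksquare$}
\newcommand{\dist}{{\rm dist}}
\newcommand{\disc}{{\rm disc}}

\title{On the stability of equitable colorings of graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A proper coloring of a graph is equitable if its color classes are as
nearly equal in size as possible. By the Hajnal--Szemer\'edi theorem, a
graph of maximum degree less than $k$ has an equitable $k$-coloring.

Bernshteyn and Conley extended this theorem to Borel graphs. They also
showed that a proper $k$-coloring whose classes have measure within
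$\varepsilon$ of $1/k$ can be made equitable by recoloring a set of
measure at most $7^{k+1}\varepsilon$, and asked whether the coefficient
can be made linear in $k$. We prove that $14k\varepsilon$ suffices, which
is best possible up to a constant factor. In fact, for every coloring it
is enough to recolor $28$ times as much as the class sizes alone require.
We also give a version for finite graphs.
\end{abstract}

\section{Introduction}

A proper $k$-coloring of an $n$-vertex graph is {\bf equitable} if every
color class has $\lfloor n/k\rfloor$ or $\lceil n/k\rceil$ vertices.
Hajnal and Szemer\'edi \cite{HSz} proved that such a coloring exists
whenever the maximum degree is less than $k$. Shorter proofs were given by
Kierstead and Kostochka \cite{KK}, by Kierstead, Kostochka, Mydlarz and
Szemer\'edi \cite{KKMS}, and recently by DeBiasio \cite{D}. Our subject is
how much of a {\bf given} proper coloring has to be changed to make it
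equitable.

A {\bf Borel graph} $G$ has a standard Borel space $V$ as its vertex set
and a Borel set of edges. It is {\bf aperiodic} if all its components are
infinite. Two Borel sets are {\bf equidecomposable} if some Borel
bijection between them moves each vertex within its component. A
probability measure $\mu$ on $V$ is {\bf invariant} if equidecomposable
sets have equal measure. It is {\bf ergodic} if, in addition, every Borel
union of components has measure $0$ or $1$. A finite graph with the
uniform measure is an example of an invariant measure. If $G$ is
aperiodic, then all invariant measures are atomless.

All colorings below are proper and Borel. For a $k$-coloring $f$ with
classes $V_1,\ldots,V_k$, put
$$ d_\mu(f)=\Big(\mu(V_i)-\frac1k\Big)_{i=1}^k,\qquad
   \disc_\mu(f)=\|d_\mu(f)\|_\infty,\qquad
   D_\mu(f)=\|d_\mu(f)\|_1 .$$
The coloring is {\bf $\mu$-equitable} if $d_\mu(f)=0$, and {\bf
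Borel-equitable} if its classes are pairwise equidecomposable. The {\bf
distance} between two colorings is
$\dist_\mu(f,g)=\mu(\{v: f(v)\neq g(v)\})$.

Bernshteyn and Conley \cite[Theorem 1.5]{BC} proved that every aperiodic
Borel graph of maximum degree less than $k$ has a Borel-equitable
$k$-coloring. They also proved a stable version
\cite[Theorem 1.6]{BC}. Let $c(k)$ be the infimum of the numbers $c$ such
that, for every such graph, every invariant measure $\mu$ and every
$k$-coloring $f$, some $\mu$-equitable $k$-coloring $g$ satisfies
$\dist_\mu(f,g)\leq c\cdot\disc_\mu(f)$. Their theorem gives
$$ c(k)\leq 7^{k+1}. $$
In the discussion following it, they ask whether exponential dependence on
$k$ is necessary, and suggest that a linear function might suffice. To our
knowledge, no better bound has appeared.

As for lower bounds, every $\mu$-equitable coloring is at distance at
least $D_\mu(f)/2$ from $f$, since each class must lose its excess. Our
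main result says that this trivial bound is always correct up to an
absolute constant factor.

\begin{theorem}\label{main}
Let $G$ be a Borel graph of maximum degree less than $k$, and let $f$ be a
$k$-coloring of $G$.
\begin{enumerate}
\item[(1)] For every atomless invariant measure $\mu$, there is a
$\mu$-equitable $k$-coloring $g$ with
\begin{equation}\label{eq:main}
\dist_\mu(f,g)\leq 14\,D_\mu(f)\leq 14k\cdot\disc_\mu(f).
\end{equation}
\item[(2)] If $G$ is aperiodic, there is a single Borel-equitable
$k$-coloring $g$ that satisfies {\rm(\ref{eq:main})} for all ergodic
measures $\mu$.
\end{enumerate}
Moreover, for $k\geq6$, the coefficient $14k$ cannot be replaced by
anything smaller than $\lfloor k/2\rfloor$.
\end{theorem}

\begin{corollary}
For all $k\geq 6$, $\lfloor k/2\rfloor\leq c(k)\leq 14k$.
\end{corollary}

For finite graphs we obtain the same kind of bound, with an additive term
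that depends only on $k$.

\begin{theorem}\label{finite}
Let $G$ be an $n$-vertex graph of maximum degree less than $k$. Let $f$ be
a $k$-coloring with classes $V_1,\ldots,V_k$, and put
$D=\sum_i\big||V_i|-n/k\big|$. By recoloring at most $54D$ vertices, one
can bring the size of every class to within $54$ of $n/k$. By recoloring
at most $54k^2\log_2(2k)$ further vertices, one can make the coloring
equitable.
\end{theorem}

Improving a Borel coloring by many small simultaneous recolorings and
passing to a limit is the method of \cite{BC}. Solo neighbors, and the
double counting arguments attached to them, come from \cite{KK,KKMS}. The
new ingredient is Lemma \ref{lem:move}, which shows that some recoloring
of at most three vertices makes progress at a rate independent of $k$.

\section{Proof of Theorem \ref{main}}

We start with the lower bound. Let $G_0$ be the graph of an irrational
rotation of the circle, and let $\mu$ be Lebesgue measure. This graph is
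aperiodic and $2$-regular, and $\mu$ is ergodic. For $k\geq6$ put
$\ell=\lfloor k/2\rfloor$. Take a Borel-equitable $\ell$-coloring $f$ of
$G_0$ and regard it as a $k$-coloring with $k-\ell$ empty classes. Then
$\disc_\mu(f)=(k-\ell)/(k\ell)$. Filling the empty classes requires
recoloring a set of measure at least $(k-\ell)/k=\ell\cdot\disc_\mu(f)$.

\medskip
We turn to the upper bound. Let $f$ be a $k$-coloring. A color is {\bf
free} at $v$ if it appears neither on $v$ nor on a neighbor of $v$. A
neighbor $w$ of $y$ is a {\bf solo neighbor} of $y$ if no other neighbor
of $y$ has color $f(w)$. In this case, $y$ is a {\bf dependent} of $w$. A
{\bf move} with {\bf root} $y$ is one of the following operations.
\begin{enumerate}
\item[(M1)] The vertex $y$ takes a free color.
\item[(M2)] The vertex $y$ takes the color of a solo neighbor $w$, and $w$
takes a color that is free at $w$.
\item[(M3)] Two nonadjacent dependents $y,z$ of $w$ take the color $f(w)$,
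and $w$ takes a color $j\neq f(w)$ that does not appear on
$N(w)\setminus\{y,z\}$.
\item[(M4)] The vertex $y$ has exactly two neighbors $w,w'$ of some color.
It takes this color, and each of $w,w'$ takes a color that is free at it.
\end{enumerate}
Each move produces a proper coloring. In (M3), a suitable $j$ always
exists, because $w$ has at most $k-3$ other neighbors.

Let $\delta\in\mathbb Z^k$ record the net change that a move makes in each
class. Its entries sum to zero, and inspection of the four types gives
$\|\delta\|_2^2\leq6$. Given {\bf heights} $h=(h_1,\ldots,h_k)$ for the
colors, the {\bf gain} of the move is $-\langle h,\delta\rangle$. We write
$h(v)$ for $h_{f(v)}$.

We use two standard consequences of invariance. First, the components that
meet a null set form a null set. Second, if vertices send nonnegative
amounts to their neighbors according to a Borel rule, then the amount sent
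and the amount received have the same integral.

\begin{lemma}\label{lem:move}
Let $G$ be a Borel graph of maximum degree less than $k$, let $\mu$ be an
invariant measure, possibly with atoms, and let $f$ be a $k$-coloring with
classes $V_1,\ldots,V_k$. Suppose that $h_i<h_j$ implies
$\mu(V_i)<\mu(V_j)$, and that $H=\max_i h_i-\min_i h_i$ is positive. Then
the roots of moves with gain at least $H/9$ form a set of positive
measure.
\end{lemma}

\begin{proof}
Suppose not. After translating and scaling $h$, we have $\min h_i=0$ and
$\max h_i=9$. After deleting a null union of components, every move has
gain less than $1$. The four types of moves then give the following.
\begin{enumerate}
\item[(A)] If $j$ is free at $y$, then $h_j>h(y)-1$.
\item[(B)] If $w$ is a solo neighbor of $y$ and $j$ is free at $w$, then
$h_j>h(y)-1$.
\item[(C)] If $y,z,w,j$ are as in (M3), then $h(y)+h(z)<h(w)+h_j+1$.
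\item[(D)] If $y$ has exactly two neighbors $w,w'$ in a class of height
$0$, and $j,j'$ are free at $w,w'$ respectively, then
$h_j+h_{j'}>h(y)-1$.
\end{enumerate}
Let $b(\theta)$ be the number of colors of height at least $\theta$, and
let $B(\theta)$ be the union of their classes. Fix a class $X$ of height
$0$. For $1\leq\theta\leq9$, every vertex of $B(\theta)$ has a neighbor in
$X$ by (A), and our assumption on $h$ gives
\begin{equation}\label{eq:big}
\mu(B(\theta))>b(\theta)\,\mu(X).
\end{equation}
If $w\in X$ has no free color of height less than $\theta$, then it has
neighbors in $k-b(\theta)-1$ classes outside $B(\theta)$. Since its degree
is at most $k-1$, we get:
\begin{enumerate}
\item[(E)] If $w\in X$ has no free color of height less than $\theta$,
then $w$ has at most $b(\theta)$ neighbors in $B(\theta)$.
\end{enumerate}
Suppose instead that $w\in X$ has a free color of height less than
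$\theta$. By (B), its dependents have height less than $\theta+1$. Those
in $B(\theta)$ are pairwise adjacent, since otherwise (C) gives
$2\theta<\theta+1$. Hence they have distinct colors, and we get:
\begin{enumerate}
\item[(F)] If $w\in X$ has a free color of height less than $\theta$, then
$w$ has at most $b(\theta)-b(\theta+1)$ dependents in $B(\theta)$.
\end{enumerate}

\noindent{\it Claim 1.} $b(2)<k/2$.
\begin{quote}
{\it Proof of Claim.} Suppose that $b(2)\geq k/2$. Let every $y\in B(1)$
divide one unit equally among its neighbors in $X$, and consider $w\in X$.
If $w$ has no free color of height less than $1$, then it receives at most
$b(1)$ by (E). Otherwise we use (F). The vertex $w$ receives $1$ from each
dependent in $B(1)$ and at most $1/2$ from each other neighbor, so its
total is at most
$$ \frac k2+\frac{b(1)-b(2)}2\leq b(2)+\frac{b(1)-b(2)}2\leq b(1).$$
Thus $\mu(B(1))\leq b(1)\mu(X)$, contrary to (\ref{eq:big}).
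\end{quote}

\noindent{\it Claim 2.} $b(6)<k/3$.
\begin{quote}
{\it Proof of Claim.} Suppose that $b(6)\geq k/3$. Call $w\in X$ {\bf
tight} if it has no free color of height less than $2$. By (E) and
Claim 1, a tight vertex has fewer than $k/2$ neighbors in $B(2)$. By (D),
if $y\in B(5)$ has exactly two neighbors in $X$, then at least one of them
is tight.

Every $y\in B(5)$ now sends one unit to $X$. If $y$ has exactly two
neighbors in $X$ and only one of them is tight, it sends $2/3$ to the
tight one and $1/3$ to the other. In all other cases it divides the unit
equally among its neighbors in $X$.

If $w\in X$ is not tight, then by (B) it has no dependents in $B(5)$. It
receives at most $1/3$ from each neighbor, and so at most $k/3\leq b(5)$
in total. If $w$ has no free color of height less than $5$, it receives at
most $b(5)$ by (E). In the remaining case, $w$ is tight and (F) applies
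with $\theta=5$. It receives at most $2/3$ from each neighbor that is not
a dependent, so its total is at most
$$ \frac23\cdot\frac k2+\frac{b(5)-b(6)}3
   \leq b(6)+\frac{b(5)-b(6)}3\leq b(5).$$
Thus $\mu(B(5))\leq b(5)\mu(X)$, contrary to (\ref{eq:big}).
\end{quote}

Call a color or a vertex {\bf low} if its height is less than $6$. Put
$c=b(6)\geq1$, and let $t=k-c$ be the number of low colors. By Claim 2,
$t>2c$. Put $B=B(8)$ and $b=b(8)$, and fix a class $Y$ of height $9$. Give
weight $c$ to the color of $Y$, and weight $1$ to each of the other $b-1$
colors of $B$. Let $\Phi=c+b-1$ be the total weight, and let $\phi(y)$ be
the weight of the color of $y$.

For $y\in B$, let $e(y)$ be the number of free colors at $y$. The
neighbors of $y$ use $k-1-e(y)$ colors, so at most $e(y)$ colors are
repeated on $N(y)$. Let $\rho(y)$ be the number of low colors repeated on
$N(y)$. By (A), no low color is free at $y$. Hence
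$\rho(y)\leq e(y)<c$, and $y$ has exactly $t-\rho(y)>0$ low solo
neighbors. Let $y$ divide the amount $\phi(y)$ equally among them.

\medskip
\noindent{\it Claim 3.} Every low vertex $w$ receives at most $\Phi/t$.
\begin{quote}
{\it Proof of Claim.} Let $S$ be the set of dependents of $w$ in $B$, and
put $m=|S|$. The set $S$ is a clique, since for two nonadjacent members
(C) would give $16<h(w)+9+1<16$. So the vertices of $S$ have distinct
colors, and none of these colors is free at any $y\in S$. It follows that
$\rho(y)\leq e(y)\leq c-m$, and therefore $t-\rho(y)\geq c+m$. The amount
received by $w$ is
$$ \sum_{y\in S}\frac{\phi(y)}{t-\rho(y)}
 =\frac1t\sum_{y\in S}\phi(y)\Big(1+\frac{\rho(y)}{t-\rho(y)}\Big)
 \leq\frac1t\Big(\sum_{y\in S}\phi(y)+\frac{Q}{c+m}\Big),$$
where $Q=\sum_{y\in S}\phi(y)\rho(y)$. Let
$u=\Phi-\sum_{y\in S}\phi(y)$ be the total weight of the colors of $B$
that do not appear on $S$. It suffices to show that $Q\leq u(c+m)$.

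{\it Case 1.} $S\cap Y=\emptyset$. Then $u\geq c$, and
$Q\leq mc\leq u(c+m)$.

{\it Case 2.} There is a vertex $z\in S\cap Y$. Then exactly $u$ colors of
$B$ are absent from $S$. By (A), the free colors at $z$ are among them, so
$e(z)\leq u$. Let $P$ be the set of vertices of $S\setminus\{z\}$ that are
not solo neighbors of $z$, and put $p=|P|$. The $p$ colors of $P$ are
repeated on $N(z)$ and are not low. Hence $\rho(z)\leq u-p$.

For $y\in P$ we use $\rho(y)\leq c$. Every other $y\in S\setminus\{z\}$ is
a solo neighbor of $z$. By (B), its free colors have height greater than
$8$, so they are colors of $B$ absent from $S$. Thus $\rho(y)\leq u$.
Altogether,
$$ Q\leq c(u-p)+pc+mu=u(c+m).$$
\end{quote}

Let $M$ be the largest measure of a low class. By Claim 3, the integral of
the amount received is at most $(\Phi/t)\,tM=\Phi M$. Every class of $B$
has measure greater than $M$, so the integral of the amount sent is
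greater than $\Phi M$. This contradiction proves the lemma.
\end{proof}

Next, we apply the lemma repeatedly, treating parts (1) and (2) together.
We may assume that $V$ is a Borel subset of $[0,1]$.

In part (1), put $\mu_v=\mu$ for all $v$, and call $\mu$ {\bf relevant}.
In part (2), call all ergodic measures relevant. If there are none, any
Borel-equitable coloring will do. Otherwise, the uniform ergodic
decomposition theorem of Farrell and Varadarajan (see
\cite[Theorem 3.3]{KM}) gives a Borel map $v\mapsto\mu_v$ to the ergodic
measures such that, for each ergodic $\mu$, we have $\mu_v=\mu$ for
$\mu$-almost every $v$. In both parts, every relevant measure is atomless.

A Borel graph of bounded degree has a Borel proper coloring with finitely
many colors \cite[Proposition 4.6]{KST}. Applying this to the sixth power
of $G$, we obtain a finite Borel labeling of $V$ in which distinct
vertices at distance at most $6$ have distinct labels. The {\bf pattern}
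of a move lists the label, the old color and the new color of each
recolored vertex, starting with the root. There are finitely many
patterns, and a pattern $P$ determines the vector $\delta=\delta_P$.

For a coloring $f'$, let $R(P,f')$ be the Borel set of roots of its moves
with pattern $P$. A move recolors only vertices within distance $2$ of its
root, so it is determined by its root and its pattern. Distinct roots in
$R(P,f')$ are at distance more than $6$. Thus the moves with roots in any
Borel set $R'\subseteq R(P,f')$ can be made simultaneously. By invariance,
this adds $\mu(R')\delta_P$ to $d_\mu(f')$ and recolors a set of measure
at most $3\mu(R')$.

Fix $p>1$ with $(2k)^{1-p}>27/28$, and let $P_1,P_2,\ldots$ be a sequence
containing each pattern infinitely often. Put $f_0=f$. Given $f_{n-1}$,
put $R_n=R(P_n,f_{n-1})$. For a measure $\nu$, let $\tau_n(\nu)$ be the
largest $\tau\in\{1,\frac12,\frac14,\ldots\}$ such that
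\begin{equation}\label{eq:step}
\tau\leq\nu(R_n)\qquad\mbox{and}\qquad
\|d_\nu(f_{n-1})+\tau\delta_{P_n}\|_p\leq\|d_\nu(f_{n-1})\|_p-\frac3{14}\tau,
\end{equation}
and let $\tau_n(\nu)=0$ if there is no such $\tau$. We obtain $f_n$ by
making the moves of pattern $P_n$ with roots in the Borel set
$$ R_n'=\{v\in R_n:\ \mu_v(R_n\cap[0,v])<\tau_n(\mu_v)\}.$$

Let $\mu$ be relevant. Since $\mu$ is atomless,
$\mu(R_n')=\tau_n(\mu)$. Summing (\ref{eq:step}) over $n$ gives
\begin{equation}\label{eq:sum}
\sum_n\dist_\mu(f_{n-1},f_n)\leq3\sum_n\tau_n(\mu)
\leq14\,\|d_\mu(f)\|_p\leq14\,D_\mu(f).
\end{equation}
Let $Z$ be the union of the components in which some vertex is recolored
infinitely often. This set is Borel, and $\mu(Z)=0$ by the Borel--Cantelli
lemma. Put $g=f$ on $Z$ and $g=\lim f_n$ outside $Z$. Then $g$ is a proper
Borel coloring that satisfies (\ref{eq:main}), and
$d_\mu(f_n)\to d_\mu(g)$.

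We show that $d=d_\mu(g)$ is zero. Otherwise, let $h$ be the gradient of
$\|\cdot\|_p$ at $d$, that is,
$$ h_i={\rm sgn}(d_i)\,\big(|d_i|/\|d\|_p\big)^{p-1}.$$
This is an increasing function of $d_i$. The entries of $d$ sum to zero,
so both $\max d_i$ and $-\min d_i$ are at least
$\|d\|_1/(2k)\geq\|d\|_p/(2k)$. By the choice of $p$, we have
$\max h_i-\min h_i>27/14$. Lemma \ref{lem:move} gives a pattern $P$ with
$\mu(R(P,g))>0$ and $\langle h,\delta_P\rangle<-3/14$. Hence some
$\tau=2^{-j}$ satisfies
$$ \tau<\mu(R(P,g))\qquad\mbox{and}\qquad
   \|d+\tau\delta_P\|_p<\|d\|_p-\frac3{14}\tau .$$
Whether a vertex is the root of a move of pattern $P$ depends only on the
colors within distance $3$ of it. So every vertex of $R(P,g)\setminus Z$
lies in $R(P,f_n)$ for all large $n$. By Fatou's lemma and continuity,
(\ref{eq:step}) holds for this $\tau$ and $\nu=\mu$ whenever $n$ is large
and $P_n=P$. Then $\tau_n(\mu)\geq\tau$ infinitely often, contrary to
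(\ref{eq:sum}). Thus $g$ is $\mu$-equitable for every relevant $\mu$,
which proves part (1).

For part (2), it remains to make $g$ Borel-equitable by a standard
matching argument. By the Feldman--Moore theorem \cite{FM}, there are
Borel bijections $\gamma_1,\gamma_2,\ldots$ of $V$ such that the component
of each vertex $v$ is $\{\gamma_n(v):n\geq1\}$. Fix a color $i\neq1$. For
$n=1,2,\ldots$, match each unmatched $v\in g^{-1}(1)$ with $\gamma_n(v)$,
provided that the latter is an unmatched vertex of $g^{-1}(i)$. Let
$A\subseteq g^{-1}(1)$ and $A'\subseteq g^{-1}(i)$ be the sets of vertices
that are never matched. No component meets both $A$ and $A'$, so for each
ergodic $\mu$ one of them is null. Since $g$ is $\mu$-equitable, they have
equal measure, and so both are null.

Let $C$ be the union of the components that contain an unmatched vertex
for some $i$. Then $C$ is null for every ergodic measure, and $g$ is
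Borel-equitable outside $C$. On $C$, replace $g$ by a Borel-equitable
coloring of the aperiodic graph $G[C]$, which exists by
\cite[Theorem 1.5]{BC}. This does not affect (\ref{eq:main}), and
Theorem \ref{main} is proved. \proofend

\section{Proof of Theorem \ref{finite}}

The first assertion follows from Lemma \ref{lem:move} with the uniform
measure. Let $\psi$ be the Huber function given by $\psi(x)=x^2/108$ for
$|x|\leq54$ and $\psi(x)=|x|-27$ otherwise. Then $0\leq\psi(x)\leq|x|$,
the derivative $\psi'$ is nondecreasing, and
$$\psi(x+y)\leq\psi(x)+\psi'(x)y+y^2/108.$$
For the current coloring, put $d_i=|V_i|-n/k$, $h_i=\psi'(d_i)$ and
$\Psi=\sum_i\psi(d_i)$. If some $|d_i|\geq54$, then
$\max h_i-\min h_i\geq1$, so there is a move with gain at least $1/9$.
Since $\|\delta\|_2^2\leq6$, this move lowers $\Psi$ by at least
$1/9-6/108=1/18$. Initially $\Psi\leq D$. Hence all $|d_i|$ are less than
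$54$ after at most $18D$ moves, which recolor at most $54D$ vertices.

For the second assertion we follow the proofs in \cite{KK,KKMS}, allowing
arbitrary class sizes and counting the recolored vertices. Fix a positive
integer $s$. A class is {\bf short} if it has fewer than $s$ vertices, and
the {\bf deficit} of a coloring is $\sum_i\max\{0,s-|V_i|\}$. Put
$F(k)=k\log_2(2k)$.

\begin{lemma}\label{lem:unit}
Consider a $k$-coloring of a finite graph with at least $ks$ vertices, and
let $X$ be a short class. Suppose that all vertices outside $X$ have
degree less than $k$. Suppose also that either all vertices of $X$ have
degree less than $k$, or some vertex outside $X$ has no neighbor in $X$.
Then the deficit can be lowered by recoloring at most $F(k)$ vertices.
\end{lemma}

\begin{proof}
We use induction on $k$; the case $k=1$ is vacuous. Draw an arc from a
class $W$ to another class $W'$ if some vertex of $W$ has no neighbor in
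$W'$. To {\bf shift} along a directed path is to move one such vertex
along each arc, which keeps the coloring proper. Call a class {\bf
accessible} if it has a directed path to $X$. If an accessible class has
more than $s$ vertices, we shift from it to $X$ and are done. So assume
that there is no such class.

Let $a$ be the number of accessible classes, put $b=k-a$, and let $B$ be
the union of the other $b$ classes. Then $|B|\geq bs+1$, so $b\geq1$.
Every vertex of $B$ has a neighbor in each accessible class, and hence has
degree less than $b$ within $B$. Also $a\geq2$. Indeed, if $a=1$, then all
vertices of $X$ have degree less than $k$, and they have at most
$(k-1)(s-1)<|B|$ neighbors in total.

We shall use the following observation. Suppose that a vertex $y$ is
removed from $B$ and that this raises the deficit. Since $B-y$ has at
least $bs$ vertices, induction lets us lower the deficit again by
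recoloring at most $F(b)$ vertices of $B-y$ with the colors of $B$. We
call this {\bf repairing} $B-y$.

For an accessible class $U$, let $\mathcal T_U$ be the set of other
accessible classes all of whose paths to $X$ pass through $U$. Note that
$\mathcal T_X\neq\emptyset$. Choose $U$ so that $\mathcal T=\mathcal T_U$
is nonempty and as small as possible, and put $t=|\mathcal T|\leq a-1$.
For $W\in\mathcal T$, we have $W\neq X$ and
$\mathcal T_W\subseteq\mathcal T\setminus\{W\}$, so
$\mathcal T_W=\emptyset$. Moreover, there is no arc from $W$ to an
accessible class outside $\mathcal T\cup\{U\}$. So every vertex of $W$ has
at most $(k-1)-(a-t-1)=b+t$ neighbors in $B$.

\medskip
{\it Case 1.} Some $w\in W\in\mathcal T$ has a dependent $y\in B$ and has
no neighbor in some accessible class $W'\neq W$.

Shift from $W'$ to $X$ along a path that avoids $W$, move $w$ to $W'$,
move $y$ to $W$, and repair $B-y$. This lowers the deficit and recolors at
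most $a+F(b)\leq F(k)$ vertices.

\medskip
From now on, we may assume that every vertex in a class of $\mathcal T$
with a dependent in $B$ has a neighbor in each of the other $a-1$
accessible classes. Such a vertex has at most $b$ neighbors in $B$.

\medskip
{\it Case 2.} $t\leq b$.

Fix $W\in\mathcal T$, and let each $y\in B$ divide one unit equally among
its neighbors in $W$. A vertex with a dependent in $B$ receives at most
$b$, and any other vertex receives at most $(b+t)/2\leq b$. So
$|B|\leq bs$, a contradiction.

\medskip
{\it Case 3.} $t>b$.

For $y\in B$, put $r(y)=1+|N(y)\cap B|\leq b$. At most $b-r(y)$ accessible
classes contain two or more neighbors of $y$. So $y$ has at least
$t-b+r(y)$ solo neighbors in the classes of $\mathcal T$. Let $y$ send
$1/r(y)$ to each of them. It sends at least $1+(t-b)/r(y)\geq t/b$ in
total, so the vertices of $B$ together send more than $ts$. Hence some
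$w\in W\in\mathcal T$ receives more than $1$. Its dependents in $B$
therefore do not form a clique, and we choose two nonadjacent ones, $y$
and $z$.

Shift from $W$ to $X$, which leaves the deficit unchanged. The vertex $w'$
that leaves $W$ is not $w$. Uncolor $w$, move $y$ into $W$, and repair
$B-y$. Since $w$ has at most $b-1$ neighbors in $B-y$, we can now give it
a color of $B$. The deficit is no larger than it was at the start.

The class $W^*=W-w-w'+y$ is short and contains no neighbor of $z$.
Consider the graph induced by $(W-w')\cup B$, which is colored with $b+1$
colors. Since $X$ was short and no accessible class had more than $s$
vertices, $|W|+|B|\geq(b+1)s+1$. So this graph has at least $(b+1)s$
vertices. Each of its vertices outside $W^*$ has a neighbor in each of the
$a-1$ original accessible classes other than $W$, and thus has degree at
most $b$ in this graph. By induction, applied with $W^*$ in the role of
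$X$, we can lower the deficit.

We have recolored at most $a+1+F(b)+F(b+1)$ vertices. Here $a+1\leq k$,
and $b<t<a$ gives $2(b+1)\leq k$. So the total is at most
$k+k\log_2k=F(k)$.
\end{proof}

To finish, put $s=\lceil n/k\rceil$ and add to $G$ a disjoint clique on
$ks-n$ vertices, colored with distinct colors. After the first stage,
every class has at least $s-54$ vertices, so the deficit is at most $54k$.
At most $54k$ applications of Lemma \ref{lem:unit} give a coloring in
which every class has exactly $s$ vertices. Deleting the clique leaves an
equitable coloring of $G$. \proofend

\section{Concluding Remarks}

The potential $\Psi$ also gives a dynamic statement.

\begin{corollary}
Suppose that an $n$-vertex graph with an equitable $k$-coloring undergoes
$m$ edge insertions and deletions, and that its maximum degree stays less
than $k$. One can maintain a $k$-coloring with all class sizes within $54$
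of $n/k$, using at most $109m+k$ recolorings in total.
\end{corollary}

Indeed, initially $\Psi\leq k/108$. After an update, we restore properness
by recoloring at most one vertex, which raises $\Psi$ by at most $2$. We
then make moves as before, using at most $54$ recolorings for each unit by
which $\Psi$ decreases.

Invariance of $\mu$ cannot be dropped from Theorem \ref{main}(1). Join two
copies of $[0,1]$ by the identity matching, give them Lebesgue measure
scaled by $\frac12+\varepsilon$ and $\frac12-\varepsilon$, and use one
color on each copy. This $2$-coloring has discrepancy $\varepsilon$, but
it is at distance $\frac12$ from every $\mu$-equitable $2$-coloring.

We have not tried to optimize the constant $14$. We also do not know
whether the additive term in Theorem \ref{finite} is needed. In
particular, suppose that one class has $s-1$ vertices, one has $s+1$, and
all others have $s$. Can the coloring always be made equitable by
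recoloring a bounded number of vertices, independent of $k$ and $s$?

\end{document}
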